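\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Dualization in Lattices with Few Independent Pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dualization of monotone Boolean functions on a finite lattice given by its irreducible elements is intractable in general. Quasi-polynomial algorithms are known for distributive lattices and for some special products. We give one algorithm for all finite lattices, whose running time depends on how badly the modular law fails. If at most $w$ independent pentagons can be attached to a covering pair of the lattice, then duality can be tested in time $N^{O((w+1)\log^2 N)}$, where $N$ counts the irreducible elements and the members of the two antichains. Under the Exponential Time Hypothesis the linear dependence of the exponent on $w$ is necessary. We show that $w\le\log_2 N$ in every geometric lattice and, more generally, in every strong semimodular lattice, so dualization over these lattices takes output quasi-polynomial time. Modular lattices and products of arbitrary explicitly given lattices are covered as well. If either of the hypotheses ``strong'' and ``semimodular'' is dropped, testing duality is coNP-complete.
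\end{abstract}

\section{Introduction}

A monotone Boolean function on a finite lattice has two canonical descriptions: the antichain of its minimal 1 values and the antichain of its maximal 0 values. Dualization computes one of them from the other. On Boolean lattices this is the hypergraph transversal problem, which Fredman and Khachiyan~\cite{fk96} solved in output quasi-polynomial time.

In Formal Concept Analysis a lattice is given by its join- and meet-irreducible elements, and it can be exponentially larger than this description. Babin and Kuznetsov~\cite{bk17} proved that dualization is then impossible in output polynomial time unless P = NP. They gave a subexponential algorithm for distributive lattices and asked about other classes, naming modular lattices in particular. Elbassioni~\cite{el09} had earlier asked whether products of arbitrary explicitly given lattices admit a quasi-polynomial algorithm. Behind both questions lies a more general one: which feature of a lattice makes dualization hard?

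In this paper we show that hardness requires one particular configuration. A lattice is non-modular exactly when it contains a pentagon. We call a family of independent pentagons attached to one covering pair a \emph{fan} (Definition~\ref{def:fan}), and we write $w(\cL)$ for the largest size of a fan in $\cL$. Our main result, Theorem~\ref{thm:main}, says that given an integer $w\ge w(\cL)$, duality over $\cL$ can be tested in time
$$N^{O((w+1)\log^2 N)}$$
and polynomial space. No other assumption on the lattice is made. Under the Exponential Time Hypothesis (ETH), no algorithm runs in time $2^{o(w)}N^{(\log N)^{O(1)}}$.

The principal application is to geometric lattices, that is, to the lattices of flats of matroids. They are in general far from modular, and they may have large rank and exponentially many elements. However, a fan of size $k$ in a geometric lattice forces $2^k$ meet-irreducible elements. Large fans thus occur only when the input is large, and dualization takes output quasi-polynomial time. The argument works for all strong semimodular lattices. The two questions above are answered along the way, since $w=0$ for modular lattices and taking direct products does not increase $w$.

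The idea of the algorithm is as follows. We look for an element $X$ that is above no listed 1 value and below no listed 0 value, and we shrink an interval around it. Suppose we have learned that no such element lies above $v$ and none lies below $f$, where $v\le f$. Then $A\le X\vee v$ for a listed 1 value $A$, and $X\wedge f\le B$ for a listed 0 value $B$. A weighting scheme lets us arrange that also $A\le f$ and $v\le B$. In a modular lattice this gives
$$A\le (X\vee v)\wedge f=(X\wedge f)\vee v\le B,$$
which is impossible. In an arbitrary lattice it gives a pentagon, and a search that makes many wrong predictions gives a large fan.

The paper has the following structure. The second section fixes the notation. In the third section we define fans and bound their size in several classes of lattices. The fourth section contains the intractability results. In the fifth section we describe and analyze the algorithm, and in the sixth we draw the consequences for particular classes.

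\subsection{Related work}

For Boolean lattices the bound $N^{o(\log N)}$ of~\cite{fk96} was recently improved to $N^{O(\sqrt{\log N/\log\log N})}$ by Elbassioni, Gajjala and Ray~\cite{egr26}. Kobayashi, Kurita and Wasa~\cite{kkw26} showed that a polynomial bound would contradict ETH. Elbassioni obtained quasi-polynomial algorithms for products of semilattices of bounded width, of forests with bounded in- or out-degree and of lattices of intervals~\cite{el09}, and later for all distributive lattices~\cite{el22}. For Boolean and distributive lattices these algorithms are faster than ours.

Defrain and Nourine~\cite{dn20} studied lattices given by implication bases. They proved hardness for premises of size two and gave a quasi-polynomial algorithm for bases of bounded independent-width. Babin~\cite{ba26} proved that recognizing an implication base of a context is coNP-complete. Hence the reductions of dualization to that problem in~\cite{bk17} cannot be combined with a general quasi-polynomial algorithm for it, unless all of NP has such algorithms. Our first hardness construction is a variant of the reductions in~\cite{bk17} and~\cite{ba26}.

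Our algorithm uses several known ideas. Branching according to the frequency of an element comes from~\cite{fk96}. Describing a successful branch by a few guessed bits goes back to~\cite{egm03,ks03}. Predicting each decision by multiplicative weights~\cite{lw94} and guessing only the wrong predictions is the scheme used for Boolean lattices in~\cite{egr26}. The new ingredients here are the notion of a fan, the proof that many wrong predictions produce a fan, and the bound on fans in strong semimodular lattices. Strong lattices were introduced by Faigle~\cite{fa80}; see~\cite{st99} for their theory.

\section{Preliminaries}

All lattices are finite, and all logarithms are to base 2 unless $\ln$ is written. The least and the greatest element of a lattice $\cL$ are denoted by $0$ and $1$. We write $C\prec X$ if $X$ covers $C$. The sets of join-irreducible and meet-irreducible elements are $J(\cL)$ and $M(\cL)$. The unique lower cover of $p\in J(\cL)$ is denoted by $p_*$. Every element is the join of the join-irreducibles below it and the meet of the meet-irreducibles above it. In particular, if $X\nleq Y$, then
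\begin{equation}\label{eq:sep}
\begin{aligned}
&\text{some $p\in J(\cL)$ satisfies $p\le X$ and $p\nleq Y$, and}\\
&\text{some $m\in M(\cL)$ satisfies $Y\le m$ and $X\nleq m$.}
\end{aligned}
\end{equation}

Unless stated otherwise, a lattice is given as the concept lattice of a formal context, for instance of $(J(\cL),M(\cL),\le)$, and its elements are given as concepts. From any context one can find $J(\cL)$ and $M(\cL)$ and compute joins, meets and comparisons in polynomial time~\cite{gw}.

\begin{defn}
Let $\cA,\cB\subseteq\cL$ be antichains with the property
\begin{center}$A\nleq B$ for all $A\in\cA$, $B\in\cB$. \quad $(*)$\end{center}
An element $X\in\cL$ is a \emph{witness} if $A\nleq X$ for all $A\in\cA$ and $X\nleq B$ for all $B\in\cB$. The antichains $\cA$ and $\cB$ are \emph{dual} if there is no witness.
\end{defn}

Thus $\cA$ and $\cB$ are dual iff they are the minimal 1 values and the maximal 0 values of one monotone Boolean function. We study the following two problems.

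\medskip
\noindent{\bf Problem:} Duality over a lattice
\newline\noindent\emph{INPUT:} A context of $\cL$ and antichains $\cA,\cB\subseteq\cL$ satisfying $(*)$.
\newline\noindent\emph{QUESTION:} Are $\cA$ and $\cB$ dual?

\medskip
\noindent{\bf Problem:} Dualization over a lattice
\newline\noindent\emph{INPUT:} A context of $\cL$ and an antichain $\cA\subseteq\cL$.
\newline\noindent\emph{OUTPUT:} The antichain $\cB$ such that $\cA$ and $\cB$ are dual.

\medskip
For both problems we put
$$N=\max\{2,\ |J(\cL)|+|M(\cL)|+|\cA|+|\cB|\},$$
and we omit from running times a factor polynomial in the size of the given context. Reversing the order of $\cL$ and exchanging $\cA$ with $\cB$ does not change the witnesses. So a class of lattices and the class of their order duals have the same duality problem.

The following standard lemma reduces dualization to the search for witnesses.

\begin{lem}\label{lem:enum}
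Suppose that an algorithm finds a witness in $\cL$ or reports that there is none. Then $\cB$ can be computed from $\cA$ with $|\cB|+1$ calls to this algorithm and polynomial additional work per call. In the same way $\cA$ can be computed from $\cB$ with $|\cA|+1$ calls.
\end{lem}

\begin{proof}
Maintain a subset $\cB'$ of $\cB$, initially empty. If $(\cA,\cB')$ has no witness, then $\cB'=\cB$. Otherwise take a witness $X$. As long as possible, replace $X$ by a larger element $X\vee p$, $p\in J(\cL)$, that is above no member of $\cA$. By~(\ref{eq:sep}) the result is a maximal 0 value, and it is not in $\cB'$. Add it to $\cB'$ and repeat. The other direction is symmetric.
\end{proof}

A lattice is \emph{modular} if $(X\vee V)\wedge F=(X\wedge F)\vee V$ whenever $V\le F$. It is \emph{semimodular} if $X\wedge Y\prec X$ implies $Y\prec X\vee Y$. A semimodular lattice is graded, and we denote its rank function by $\rho$. A lattice is \emph{strong} if
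$$p\le X\vee p_*\ \text{ implies }\ p\le X\qquad\text{for all } p\in J(\cL),\ X\in\cL.$$
It is \emph{atomistic} if all its join-irreducibles are atoms, and \emph{geometric} if it is atomistic and semimodular. Atomistic lattices are strong, because $p_*=0$. Modular lattices are strong and semimodular too~\cite{st99}. The geometric lattices are the lattices of flats of matroids. Their join-irreducibles are the points and their meet-irreducibles are the hyperplanes.

\section{Fans of pentagons}

\begin{defn}\label{def:fan}
A \emph{fan} of size $k\ge1$ in $\cL$ consists of elements $C,X,f\in\cL$ and join-irreducible elements $v_1,\ldots,v_k$ such that for every $i$:
\begin{itemize}
\item[F1] $X\wedge f\le C\prec X$;
\item[F2] $v_i\le f$ and $(v_i)_*\le X$;
\item[F3] $v_i\nleq X\vee\bigvee_{j\ne i}v_j$;
\item[F4] $(X\vee v_i)\wedge f\nleq C\vee v_1\vee\dots\vee v_k$.
\end{itemize}
The \emph{fan number} $w(\cL)$ is the largest size of a fan in $\cL$. It is $0$ if there is no fan.
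\end{defn}

By F1, F2 and F4 we have $(X\wedge f)\vee v_i<(X\vee v_i)\wedge f$. These two elements form a pentagon with $X\wedge f$, $X$ and $X\vee v_i$. The $k$ pentagons share the side from $X\wedge f$ to $X$, and F3 says that they extend from it in independent directions.

\begin{prop}\label{prop:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $\cL$ is modular, then $w(\cL)=0$.
\item[(b)] The number $w(\cL)$ is at most the height of $\cL$ and at most $\log|\cL|$.
\item[(c)] $w(\cL_1\times\dots\times\cL_s)\le\max_t w(\cL_t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The inequality $(X\wedge f)\vee v_1<(X\vee v_1)\wedge f$ with $v_1\le f$ violates the modular law.

(b) By F3, the $2^k$ elements $X\vee\bigvee_{i\in S}v_i$, $S\subseteq\{1,\ldots,k\}$, are distinct, and they contain a chain of length $k$.

(c) Take a fan in the product. Since $C\prec X$, these elements differ in a single coordinate $t$, and $C_t\prec X_t$. In every other coordinate $X\vee v_i$ equals $C\vee v_i$. Hence F4 must be due to coordinate $t$:
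$$(X_t\vee v_{i,t})\wedge f_t\nleq C_t\vee v_{1,t}\vee\dots\vee v_{k,t}.$$
As $X_t\wedge f_t\le C_t$, this forces $v_{i,t}\ne0$. A join-irreducible element of a product has just one nonzero coordinate, and that coordinate is join-irreducible in its factor. So all $v_i$ vanish outside coordinate $t$, and the $t$-th coordinates of $C,X,f,v_1,\ldots,v_k$ form a fan in $\cL_t$.
\end{proof}

In the next theorem each pentagon of a fan provides a binary choice, and different choices lead to different meet-irreducible elements.

\begin{thm}\label{thm:strong}
If $\cL$ is strong and semimodular and has a fan of size $k$, then $|M(\cL)|\ge2^k$.
\end{thm}

\begin{proof}
Semimodularity has the following consequence. If $p\in J(\cL)$, $p_*\le Y$ and $p\nleq Y$, then $p\wedge Y=p_*\prec p$, and therefore
\begin{equation}\label{eq:cover}
Y\prec Y\vee p.
\end{equation}
Let $C,X,f,v_1,\ldots,v_k$ be a fan and put $T=X\vee v_1\vee\dots\vee v_k$. By F2, F3 and~(\ref{eq:cover}) we have $X\prec X\vee v_i$ and
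$$\rho(T)=\rho(X)+k=\rho(C)+k+1.$$
Also $(v_i)_*\le X\wedge f\le C$.

By F4 and~(\ref{eq:sep}), there is a join-irreducible $p_i\le(X\vee v_i)\wedge f$ with $p_i\nleq C\vee v_1\vee\dots\vee v_k$. We have $p_i\nleq X$, because otherwise $p_i\le X\wedge f\le C$. Since $X\vee v_i$ covers $X$, it follows that
\begin{equation}\label{eq:same}
X\vee p_i=X\vee v_i.
\end{equation}
If $(p_i)_*\nleq X$, then in the same way $X\vee(p_i)_*=X\vee v_i\ge p_i$. As $\cL$ is strong, this would give $p_i\le X$. Hence $(p_i)_*\le X\wedge f\le C$. By~(\ref{eq:cover}), joining $p_i$ or $v_i$ to an element above $C$ raises its rank by at most one.

For $S\subseteq\{1,\ldots,k\}$ define
$$H_S=C\vee\bigvee_{i\in S}p_i\vee\bigvee_{i\notin S}v_i.$$
Then $\rho(H_S)\le\rho(C)+k<\rho(T)$, while $H_S\vee X=T$ by~(\ref{eq:same}). So $X\nleq H_S$ and $X\wedge H_S=C\prec X$. Semimodularity gives $H_S\prec T$.

We show that the elements $H_S$ are distinct. Since $v_i\nleq C$ and $p_i\nleq C\vee v_i$, the element $C\vee v_i\vee p_i$ has rank $\rho(C)+2$. It lies below $X\vee v_i$, which has the same rank, so $C\vee v_i\vee p_i=X\vee v_i\ge X$. Therefore no $H_S$ is above both $v_i$ and $p_i$, and $H_S$ determines $S$.

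Finally, by~(\ref{eq:sep}) choose $m_S\in M(\cL)$ with $H_S\le m_S$ and $T\nleq m_S$. Then $m_S\wedge T=H_S$, so the $2^k$ elements $m_S$ are distinct.
\end{proof}

\section{Intractability results}

In this section we show that the hypotheses of our positive results cannot be dropped. Both reductions start from the following NP-complete problem.

\medskip
\noindent{\bf Problem:} 3-SAT
\newline\noindent\emph{INPUT:} A CNF $\varphi$ with variables $x_1,\ldots,x_n$ and $s$ clauses of at most three literals.
\newline\noindent\emph{QUESTION:} Is $\varphi$ satisfiable?

\medskip
We may assume that $n\ge2$, that the clauses are distinct and nonempty, and that no clause contains complementary literals. Let $\Lambda$ be the set of all literals and $\Lambda_i=\{x_i,\neg x_i\}$. For a clause $c$, let $D_c$ be the set of negations of its literals. We identify an assignment with its set $\sigma$ of true literals, so $\sigma$ falsifies $c$ iff $D_c\subseteq\sigma$. By the sparsification lemma~\cite{ipz01}, ETH implies that 3-SAT cannot be solved in time $2^{o(n+s)}$.

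\begin{thm}\label{thm:hard}
Duality is coNP-complete over strong lattices, and it is coNP-complete over semimodular lattices. Under ETH, no algorithm that is given an integer $w\ge w(\cL)$ decides duality in time $2^{o(w)}N^{(\log N)^{O(1)}}$.
\end{thm}

\begin{proof}
A witness certifies non-duality, so the problem is in coNP.

Let $U$ consist of $\Lambda$ and a new element $g_c$ for each clause $c$. Call $S\subseteq U$ \emph{closed} if, for every clause $c$, it contains $g_c$ whenever it contains $D_c$ and meets every $\Lambda_i$. Let $\cL$ be the lattice of closed sets ordered by inclusion. The sets
$$U\setminus\{l\}\ \ (l\in\Lambda),\qquad U\setminus\{g_c,l\}\ \ (l\in D_c),\qquad U\setminus(\{g_c\}\cup\Lambda_i)\ \ (1\le i\le n)$$
are closed, and every closed set is an intersection of some of them. They therefore give a context of $\cL$ of polynomial size.

The empty set and all singletons are closed, so $\cL$ is atomistic and hence strong. Let $S\subsetneq S'$ be closed. If $S'\setminus S$ contains a literal, deleting it from $S'$ leaves a closed set. If not, deleting any element of $S'\setminus S$ leaves a closed set. Thus closed sets in a covering pair differ in one element. If $S\prec S\vee S''=S\cup\{e\}$, then $S\wedge S''=S''\setminus\{e\}\prec S''$. So the order dual of $\cL$ is semimodular.

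Let $\cA$ consist of the sets $\{g_c\}$, and let $\cB$ consist of the sets $\Lambda\setminus\Lambda_i$. These are antichains of $\cL$ satisfying $(*)$. A witness is a closed set that contains no $g_c$ and meets every $\Lambda_i$. Such a set contains an assignment and contains no $D_c$, so that assignment satisfies $\varphi$. Conversely, every satisfying assignment is a witness. This proves coNP-hardness over strong lattices and, after reversing the order, over semimodular lattices.

By Proposition~\ref{prop:basic}(b) we may take $w=2n+s$, and $N$ is polynomial in $n+s$. The stated running time would thus solve 3-SAT in time $2^{o(n+s)}$.
\end{proof}

For geometric lattices it is essential that the meet-irreducible elements are part of the input.

\begin{prop}\label{prop:matrix}
Duality is coNP-complete over the lattice of flats of a matroid given by a list of vectors over $\mathrm{GF}(3)$.
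\end{prop}

\begin{proof}
Membership in coNP is again clear. Take a vector space with a basis consisting of $e_1,\ldots,e_n$ and $y_l$ for $l\in\Lambda$. The points of the matroid are
$$y_l\ \text{ and }\ y_l+e_i\quad(l\in\Lambda_i,\ 1\le i\le n),\qquad z_c=\sum_{i=1}^n e_i+2\sum_{l\in D_c}y_l\quad(c\text{ a clause}).$$
For $1\le i\le n$ and $S\subseteq\Lambda_i$, let $\lambda_{i,S}$ be the linear form with value $1$ on $e_i$, value $-1$ on $y_l$ for $l\in S$, and value $0$ on the other basis vectors. It is nonzero on every $z_c$, since $|S\cap D_c|\le1$. The only other points on which it is nonzero are $y_l$ for $l\in S$ and $y_l+e_i$ for $l\in\Lambda_i\setminus S$. Let $\cA$ consist of the flats $\{z_c\}$, and let $\cB$ consist of the flats $B_{i,S}$ of points on which $\lambda_{i,S}$ vanishes. These are antichains satisfying $(*)$.

Let $X$ be a witness. For each $i$ there is a literal $l\in\Lambda_i$ with $y_l\in X$ and $y_l+e_i\in X$, because otherwise $X\subseteq B_{i,S}$ for $S=\{l\in\Lambda_i\mid y_l\notin X\}$. These literals form an assignment $\sigma$. The span of $X$ contains all $e_i$ and all $y_l$ with $l\in\sigma$, but no $z_c$. Hence $\sigma$ contains no $D_c$ and satisfies $\varphi$. Conversely, if $\sigma$ satisfies $\varphi$, then the flat spanned by the points $y_l$ and $y_l+e_i$ with $l\in\sigma\cap\Lambda_i$, $1\le i\le n$, is a witness.
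\end{proof}

\section{Dualization over lattices with small fans}

Fix an instance $(\cL,\cA,\cB)$ and an integer $w\ge w(\cL)$. By Proposition~\ref{prop:basic}(b) we may assume $w\le N$. We use the parameters
$$\ell=\lceil\log N\rceil,\qquad r=3\ell,\qquad k=2r(w+2),\qquad \varepsilon=\ell/k.$$

\subsection{Algorithm}

The main routine is a deterministic walk that shrinks an interval $[Y,Z]$ of $\cL$. It keeps sets $P\subseteq J(\cL)$ and $Q\subseteq M(\cL)$ of irreducible elements that are still undecided. It proceeds by questions of two kinds:
\begin{itemize}
\item for $p\in P$: does $[Y\vee p,Z]$ contain a witness?
\item for $m\in Q$: does $[Y,Z\wedge m]$ contain a witness?
\end{itemize}
The walk cannot answer these questions. It predicts the answers, and its input $E$ lists the questions on which the prediction is to be overruled. After the answer ``yes'' the walk moves to the smaller interval. After the answer ``no'' we say that $p$ or $m$ is \emph{rejected}. Some rejected elements are stored in sets $V\subseteq J(\cL)$ and $F\subseteq M(\cL)$.

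The predictions are based on weights. Put
$$\cU=Q\cup\{B\in\cB\mid Y\le B\},\qquad \cA_Z=\{A\in\cA\mid A\le Z\},$$
and for $U\in\cU$ and $A\in\cA_Z$ put
$$\alpha(U)=2^{|\{v\in V\,\mid\, v\nleq U\}|},\qquad \beta(A)=2^{|\{f\in F\,\mid\, A\nleq f\}|}.$$
The weight of a set is the sum of the weights of its members.

\begin{defn}
An element $p\in P$ is \emph{frequent} if at least one of the inequalities
\begin{align}
\alpha(\{U\in\cU\mid p\nleq U\})&>\varepsilon\,\alpha(\cU),\label{eq:fa}\\
|\{m\in Q\mid p\nleq m\}|&>|Q|/(2k)\label{eq:fq}
\end{align}
holds. An element $m\in Q$ is \emph{frequent} if
\begin{equation}\label{eq:fb}
\beta(\{A\in\cA_Z\mid A\nleq m\})>\varepsilon\,\beta(\cA_Z).
\end{equation}
An element that is not frequent is \emph{rare}.
\end{defn}

Frequency is evaluated at the moment when the question is asked. The \emph{prediction} is ``yes'' for a rare element and ``no'' for a frequent one. In \emph{Algorithm~\ref{alg:walk}}, the $t$-th call of Answer returns the prediction if $t\notin E$ and the opposite answer if $t\in E$. The word ``first'' refers to any fixed ordering of the irreducible elements.

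\begin{algorithm}
\caption{Walk($E$)}
\label{alg:walk}
\begin{algorithmic}[1]
\REQUIRE $E\subseteq\{1,\ldots,N\}$
\STATE $Y\Leftarrow0$; $Z\Leftarrow1$; $P\Leftarrow J(\cL)$; $Q\Leftarrow M(\cL)$; $V\Leftarrow\emptyset$; $F\Leftarrow\emptyset$
\WHILE{$P\ne\emptyset$ \AND $Q\ne\emptyset$}
  \IF{$|V|<k$}
    \STATE $p\Leftarrow$ the first minimal element of $P$
    \IF{Answer($p$) is ``yes''}
      \STATE $Y\Leftarrow Y\vee p$
    \ELSE
      \STATE delete from $P$ all $p'\ge p$; if $p$ was rare, add it to $V$
    \ENDIF
  \ELSIF{some $m\in Q$ satisfies $m\ge\bigvee V$}
    \STATE $m\Leftarrow$ the first such element
    \IF{Answer($m$) is ``yes''}
      \STATE $Z\Leftarrow Z\wedge m$
    \ELSE
      \STATE delete $m$ from $Q$; if $m$ was rare, add it to $F$
    \ENDIF
  \ELSE
    \STATE $V\Leftarrow\emptyset$; $F\Leftarrow\emptyset$ \COMMENT{restart}
  \ENDIF
  \STATE delete from $P$ all $p$ with $p\le Y$ or $p\nleq Z$
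  \STATE delete from $Q$ all $m$ with $m\ge Z$ or $m\ngeq Y$
\ENDWHILE
\RETURN $Y$ if $P=\emptyset$, and $Z$ otherwise
\end{algorithmic}
\end{algorithm}

Each question removes an element from $P$ or $Q$, and each restart is followed by a question. So a walk asks at most $N$ questions and takes polynomial time.

The restarts divide a walk into \emph{phases}. In the first part of a phase, $Z$ is fixed, $F$ is empty, and $V$ grows to size $k$. In the second part, $Y$ and $V$ are fixed, and only elements $m\ge\bigvee V$ are used. Hence at all times
\begin{equation}\label{eq:inv}
v\le Z,\qquad v_*\le Y,\qquad v\le f,\qquad Y\le f\qquad(v\in V,\ f\in F).
\end{equation}
Only $v_*\le Y$ needs an explanation. Consider the moment when $v$ is chosen as a minimal element of $P$, and let $q<v$ be join-irreducible. Then $q$ has been deleted from $P$. We have $q\le Z$, and $q$ is not above a rejected element of $J(\cL)$, since otherwise $v$ would have been deleted too. So $q\le Y$. The element $v_*$ is the join of all such $q$.

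Suppose now that a witness exists. The \emph{correct walk} is the one in which every question receives its true answer. It equals Walk($E^*$), where $E^*$ is the set of numbers of the questions on which the prediction is wrong.

\begin{lem}\label{lem:correct}
Throughout the correct walk, $[Y,Z]$ contains a witness, and every witness $X\in[Y,Z]$ has the following properties.
\begin{enumerate}
\item[(a)] $X$ is above no rejected $p$ and below no rejected $m$.
\item[(b)] Every $p\in J(\cL)$ with $p\le X$ and $p\nleq Y$ belongs to $P$.
\item[(c)] Every $m\in M(\cL)$ with $X\le m$ and $Z\nleq m$ belongs to $Q$.
\end{enumerate}
The correct walk returns a witness.
\end{lem}

\begin{proof}
The interval changes only after a true answer ``yes'', so it always contains a witness. It only shrinks, so (a) follows from the truth of the answers ``no''. An element is deleted from $P$ only if it is below $Y$, not below $Z$, or above a rejected element. None of this applies to an element $p$ as in (b). The proof of (c) is the same. At the end, if $P=\emptyset$, then (b) and~(\ref{eq:sep}) give $X=Y$. If $Q=\emptyset$, then (c) and~(\ref{eq:sep}) give $X=Z$.
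\end{proof}

It remains to show that $E^*$ is small. We first record what the weights achieve.

\begin{lem}\label{lem:weights}
As long as $|F|\le k$, the following holds. For every $U\in\cU$ there are at most $r$ elements $v\in V$ with $v\nleq U$. For every $A\in\cA_Z$ there are at most $r$ elements $f\in F$ with $A\nleq f$.
\end{lem}

\begin{proof}
At the start of a phase all weights equal $1$, so $\alpha(\cU)\le N$ and $\beta(\cA_Z)\le N$. The sets $\cU$ and $\cA_Z$ never gain members. Adding a rare $p$ to $V$ doubles the weights of the members $U$ with $p\nleq U$. Since~(\ref{eq:fa}) fails, this multiplies $\alpha(\cU)$ by at most $1+\varepsilon$. Likewise, adding a rare $m$ to $F$ multiplies $\beta(\cA_Z)$ by at most $1+\varepsilon$. So both totals, and hence all individual weights, are at most
$$N(1+\varepsilon)^k\le2^\ell e^\ell\le2^r.\qedhere$$
\end{proof}

The next lemma is the only place where the fan number is used.

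\begin{lem}\label{lem:key}
In the correct walk, $|F|<k$ at all times.
\end{lem}

\begin{proof}
Suppose not, and consider the end of the first iteration after which $|F|=k$. At this moment $|V|=k$ and Lemma~\ref{lem:weights} applies. Let $X$ be a minimal witness in $[Y,Z]$. We construct a fan of size greater than $w$.

Let $v\in V$. By~(\ref{eq:inv}) the element $X\vee v$ lies in $[Y,Z]$, and by Lemma~\ref{lem:correct}(a) it is not a witness. It is below no member of $\cB$, because $X$ is not. Hence
$$A_v\le X\vee v\qquad\text{for some }A_v\in\cA_Z.$$
By Lemma~\ref{lem:weights}, at most $rk$ pairs $(v,f)\in V\times F$ satisfy $A_v\nleq f$. Fix $f\in F$ that occurs in at most $r$ of these pairs.

By~(\ref{eq:inv}) we have $X\wedge f\ge Y$, and by Lemma~\ref{lem:correct}(a) we have $X\wedge f<X$. Choose $C$ with $X\wedge f\le C\prec X$. Then $C\in[Y,Z]$, and $C$ is not a witness by the minimality of $X$. It is above no member of $\cA$, because $X$ is not. Hence $C\le B$ for some $B\in\cB$. Since $Y\le B$, we have $B\in\cU$. By Lemma~\ref{lem:weights} and the choice of $f$, the set
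$$V_1=\{v\in V\mid A_v\le f\text{ and }v\le B\}$$
has at least $k-2r=2r(w+1)$ elements.

For $v\in V_1$ we have $v\nleq X$ by Lemma~\ref{lem:correct}(a). By~(\ref{eq:sep}) there is $m_v\in M(\cL)$ with $X\le m_v$ and $v\nleq m_v$. Since $v\le Z$, we have $Z\nleq m_v$, and Lemma~\ref{lem:correct}(c) gives $m_v\in Q\subseteq\cU$. Form a graph on $V_1$ in which distinct $v,v'$ are adjacent if $v'\nleq m_v$ or $v\nleq m_{v'}$. By Lemma~\ref{lem:weights}, each $m_v$ accounts for at most $r-1$ edges, all incident to $v$. So every induced subgraph has a vertex of degree at most $2r-2$. Repeatedly selecting such a vertex and deleting it with its neighbors, we obtain an independent set $I$ with
$$|I|\ge|V_1|/(2r-1)\ge w+1.$$

We claim that $C$, $X$, $f$ and the elements of $I$ form a fan. Condition F1 holds by the choice of $C$. Condition F2 follows from~(\ref{eq:inv}) and $Y\le X$. For $v\in I$, the element $m_v$ is above $X$ and above all other members of $I$, but not above $v$. This proves F3. Finally,
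$$A_v\le(X\vee v)\wedge f,\qquad C\vee\bigvee I\le B,$$
and $A_v\nleq B$ by $(*)$. This proves F4. Thus $w(\cL)\ge w+1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:count}
$|E^*|\le15k\ell$.
\end{lem}

\begin{proof}
We first count the phases. Let $q$ be the size of $Q$ at the start of a phase that ends with a restart. At the restart, every $m\in Q$ satisfies $v\nleq m$ for some $v\in V$. Each of the $k$ elements of $V$ violated~(\ref{eq:fq}) when it was added, so it accounts for at most $q/(2k)$ elements $m$. Hence $1\le|Q|\le q/2$ at the restart. It follows that there are at most $\ell$ restarts and at most $\ell+1$ phases.

A wrong prediction is of one of the following kinds.

\emph{A rare element receives the answer ``no''.} The element is then added to $V$ or to $F$. By Lemma~\ref{lem:key}, this happens at most $2k$ times in a phase.

\emph{An element $p$ satisfying~(\ref{eq:fa}) receives the answer ``yes''.} All $U$ with $p\nleq U$ then leave $\cU$, so $\alpha(\cU)$ is multiplied by less than $1-\varepsilon$. Suppose this happens $D\ge1$ times in a phase. Just before the last time $\cU$ is nonempty, and therefore
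$$1\le\alpha(\cU)\le N(1+\varepsilon)^k(1-\varepsilon)^{D-1}\le e^{2\ell-\varepsilon(D-1)}.$$
Thus $D\le2k+1$.

\emph{An element $m$ satisfying~(\ref{eq:fb}) receives the answer ``yes''.} The same calculation for $\beta(\cA_Z)$, using Lemma~\ref{lem:key}, gives at most $2k+1$ such questions in a phase.

\emph{An element $p$ satisfying~(\ref{eq:fq}) receives the answer ``yes''.} Then $|Q|$ is multiplied by less than $1-1/(2k)$. The set $Q$ never grows, and it is nonempty whenever a question is asked. So this happens at most $2k\ln N+1\le2k\ell+1$ times in the whole walk.

Since $\ell\ge1$ and $k\ge12$, the total is at most
$$(\ell+1)(6k+2)+2k\ell+1\le15k\ell.\qedhere$$
\end{proof}

The duality test tries all small sets of overruled predictions.

\begin{algorithm}
\caption{FindWitness($\cL,\cA,\cB,w$)}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $w\ge w(\cL)$, and $\cA,\cB$ satisfy $(*)$
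\FOR{every $E\subseteq\{1,\ldots,N\}$ with $|E|\le15k\ell$}
  \STATE $X\Leftarrow$ Walk($E$)
  \IF{$X$ is a witness}
    \RETURN $X$
  \ENDIF
\ENDFOR
\RETURN ``dual''
\end{algorithmic}
\end{algorithm}

\begin{thm}[Time complexity of the duality test]\label{thm:main}
Let $\cL$ be any finite lattice given by a context, and let an integer $w\ge w(\cL)$ be given. \emph{Algorithm~\ref{alg:main}} finds a witness, or correctly reports that $\cA$ and $\cB$ are dual, in time $N^{O((w+1)\log^2N)}$ and polynomial space. Moreover, non-duality has certificates of $O((w+1)\log^3N)$ bits that can be checked in polynomial time.
\end{thm}

\begin{proof}
The algorithm returns an element only after checking that it is a witness. If a witness exists, then the set $E^*$ is tried by Lemma~\ref{lem:count}, and Walk($E^*$) is a witness by Lemma~\ref{lem:correct}. At most $(N+1)^{15k\ell}$ sets are tried, where $15k\ell=90(w+2)\ell^2$. Each of them takes polynomial time, and the space is reused. The set $E^*$ serves as the certificate.
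\end{proof}

By Lemma~\ref{lem:enum}, dualization in either direction takes total time $N^{O((w+1)\log^2N)}$ as well, where $N$ now includes the size of the output.

\section{Dualization over geometric and other lattices}

Theorem~\ref{thm:strong} shows that $w(\cL)\le\log N$ for every strong semimodular lattice. Together with Theorem~\ref{thm:main} and Lemma~\ref{lem:enum}, this gives our main application.

\begin{cor}\label{cor:strong}
Duality and dualization over strong semimodular lattices, and over their order duals, can be solved in time $N^{O(\log^3N)}$. In particular, this holds for geometric lattices.
\end{cor}

In the language of matroids, suppose that the points and hyperplanes of a matroid are given, together with a list of flats. Then the minimal flats contained in no member of the list can be generated in output quasi-polynomial time. The same is true of the maximal flats containing no member of the list. For the free matroid these are the minimal transversals and the maximal independent sets of a hypergraph. By Theorem~\ref{thm:hard}, neither hypothesis of Corollary~\ref{cor:strong} can be omitted unless NP has quasi-polynomial algorithms. By Proposition~\ref{prop:matrix}, the hyperplanes cannot be omitted from the input either.

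Proposition~\ref{prop:basic}(a) settles the question of~\cite{bk17} on modular lattices.

\begin{cor}
Duality and dualization over modular lattices can be solved in time $N^{O(\log^2N)}$.
\end{cor}

The question of~\cite{el09} on products has a positive answer even when some factors are given succinctly.

\begin{cor}
Let $\cL=\cL_1\times\dots\times\cL_s$, where each factor is either an arbitrary lattice given by the order relation on all its elements or a strong semimodular lattice given by a context. Then duality and dualization over $\cL$ can be solved in time $n^{O(\log^3n)}$, where $n$ is the total size of the input and the output.
\end{cor}

\begin{proof}
A context of $\cL$ can be built in polynomial time from contexts of the factors. One takes their disjoint union and makes every object incident to all attributes of the other factors~\cite{gw}. Each factor has fan number at most $\log n$, by Proposition~\ref{prop:basic}(b) or Theorem~\ref{thm:strong}. By Proposition~\ref{prop:basic}(c) the same holds for $\cL$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:enum}.
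\end{proof}

Babin and Kuznetsov~\cite{bk17} showed that the minimal hypotheses of a training context correspond to the maximal 0 values of a monotone function on the concept lattice formed by all positive and negative examples. Our bounds therefore apply to the enumeration of minimal hypotheses whenever that lattice has small fan number.

\section{Conclusion}

We have shown that dualization over a lattice given by its irreducible elements can be hard only in the presence of large fans of pentagons. The logarithm of the running time of our algorithm is linear in the fan number up to polylogarithmic factors, and under ETH this cannot be improved in general. As a consequence, dualization takes output quasi-polynomial time over geometric lattices, over all strong semimodular lattices, and over products of such lattices with arbitrary explicitly given ones.

The result falls short of a classification of all classes of lattices. The algorithm needs an upper bound on the fan number in order to stop, and we do not claim that every class with large fans is hard. In particular, we do not know the complexity of dualization over the face lattices of convex polytopes. It also remains open whether the exponent for geometric lattices can be reduced to the one known for Boolean lattices.

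\begin{thebibliography}{99}

\bibitem{ba26} M. Babin, Completeness of canonical closure representations is coNP-complete, arXiv:2607.18534, 2026.

\bibitem{bk17} M. A. Babin and S. O. Kuznetsov, Dualization in lattices given by ordered sets of irreducibles, \emph{Theoretical Computer Science} 658 (2017), 316--326; arXiv:1504.01145.

\bibitem{dn20} O. Defrain and L. Nourine, Dualization in lattices given by implicational bases, \emph{Theoretical Computer Science} 814 (2020), 169--176.

\bibitem{egm03} T. Eiter, G. Gottlob and K. Makino, New results on monotone dualization and generating hypergraph transversals, \emph{SIAM Journal on Computing} 32 (2003), 514--537.

\bibitem{el09} K. Elbassioni, Algorithms for dualization over products of partially ordered sets, \emph{SIAM Journal on Discrete Mathematics} 23 (2009), 487--510.

\bibitem{el22} K. Elbassioni, On dualization over distributive lattices, \emph{Discrete Mathematics and Theoretical Computer Science} 24(2) (2022); arXiv:2006.15337.

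\bibitem{egr26} K. Elbassioni, R. Gajjala and S. Ray, Monotone Boolean duality testing in $N^{O(\sqrt{\log N/\log\log N})}$ time, arXiv:2612.11633, 2026.

\bibitem{fa80} U. Faigle, Geometries on partially ordered sets, \emph{Journal of Combinatorial Theory, Series B} 28 (1980), 26--51.

\bibitem{fk96} M. L. Fredman and L. Khachiyan, On the complexity of dualization of monotone disjunctive normal forms, \emph{Journal of Algorithms} 21 (1996), 618--628.

\bibitem{gw} B. Ganter and R. Wille, \emph{Formal Concept Analysis: Mathematical Foundations}, Springer, 1999.

\bibitem{ipz01} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity?, \emph{Journal of Computer and System Sciences} 63 (2001), 512--530.

\bibitem{ks03} D. J. Kavvadias and E. C. Stavropoulos, Monotone Boolean dualization is in co-NP$[\log^2n]$, \emph{Information Processing Letters} 85 (2003), 1--6.

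\bibitem{kkw26} Y. Kobayashi, K. Kurita and K. Wasa, An ETH-based quasipolynomial lower bound for Dualization, arXiv:2610.11473, 2026.

\bibitem{lw94} N. Littlestone and M. K. Warmuth, The weighted majority algorithm, \emph{Information and Computation} 108 (1994), 212--261.

\bibitem{st99} M. Stern, \emph{Semimodular Lattices: Theory and Applications}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
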